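\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\h}{\hbar}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{C^\infty(M)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{\bf A Short Proof of the Reshetikhin--Yakimov Theorem\\
on Quantization of Lagrangian Fiber Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi: M\to B$ be a Lagrangian fiber bundle. Reshetikhin and Yakimov
proved that a star product on $M$ is equivalent to one that multiplies
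functions from $B$ pointwise exactly when its characteristic class has a
representative vanishing on the fibers, and that this is so whenever these
functions commute. We deduce both statements from one computation: the
leading term of the commutator of functions from $B$ is, up to sign and a
fiberwise exact form, a coefficient of the Weyl curvature. The proof needs no
action--angle coordinates, no adapted connections, and no construction of
special star products.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A nonsingular integrable system on a symplectic manifold $(M,\omega)$ of
dimension $2n$ is described by a fiber bundle $\pi: M\to B$ with Lagrangian
fibers. Its conserved quantities form the Poisson commutative algebra
\[
\A=\pi^*C^\infty(B)\subset\CM .
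\]
Deformation quantization \cite{BFFLS} replaces the multiplication of functions
by a star product on $\CM[[\h]]$. Up to equivalence, a star product is
determined by its characteristic class, which can be any element of
$[\omega]+\h H^2(M)[[\h]]$, see \cite{F,F2,NT,X}. For which classes do the
conserved quantities survive quantization? The answer is the main theorem of
\cite{RY}. We say that $\star$ \emph{keeps $\A$ undeformed} if $f\star g=fg$
for all $f,g\in\A$, and hence for all $f,g\in\A[[\h]]$.

\begin{theorem}[Reshetikhin--Yakimov]\label{main}
{\rm(i)} The characteristic class is a bijection from the set of equivalence
classes of star products that contain a product keeping $\A$ undeformed onto
the set of elements of $[\omega]+\h H^2(M)[[\h]]$ that have a representative
whose restriction to every fiber of $\pi$ is zero.

{\rm(ii)} If $\A[[\h]]$ generates a commutative subalgebra for a star product
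$\star$, then some star product equivalent to $\star$ keeps $\A$ undeformed.
\end{theorem}

The proof in \cite{RY} has two separate halves. For existence, action--angle
charts are used to construct a special symplectic connection and a special
representative of the class, and a filtration is followed through Fedosov's
recursions. For the converse, a given product is carried to the Weyl bundle by
the Emmrich--Weinstein exponential map, matched with the Moyal product relative
to $\pi$, and turned into a Fedosov connection whose curvature is then
analyzed. Bressler and Donin \cite{BD} and Donin \cite{D} extended the theory
to real and complex polarizations, a generality that we do not attempt. They
also build an adapted connection. They then run Fedosov's construction in Wick
ordering and compare the characteristic class with an extension class and a
Chern class.

Our proof starts from an arbitrary star product and corrects it order by
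order. This procedure is due to Garay and van Straten \cite{GS} and, in the
Hochschild form used here, to Sharygin and Talalaev \cite{ST}. At each order
it meets an obstruction in the second de Rham cohomology along the fibers. The
difficulty is that the obstruction might depend on all the corrections already
made; accordingly, the higher order conditions of \cite{ST} are stated as
sufficient only. In \cite{GS} the obstructions are shown to vanish along smooth
fibers for the standard quantization of $\mathbb{C}^{2n}$, by means of
action--angle star products.

What we add is a direct computation of the obstruction for every star product
(Proposition~\ref{key}): \emph{the $m$-th obstruction is minus the restriction
to the fibers of the $m$-th coefficient of the characteristic class.} In
particular, it does not depend on earlier corrections. Both directions of (i),
as well as (ii), follow from this. The only result on quantization that we
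quote is the general classification of star products (Theorem~\ref{fed}), which
is already needed to state Theorem~\ref{main}.

\begin{remark}
In \cite[Sect.~3]{RY} the fibers are assumed connected and the Hamiltonian
vector fields of functions in $\A$ complete. We use only that $\pi$ is a
submersion with Lagrangian fibers.
\end{remark}

Sect.~2 fixes notation and recalls the characteristic class. Sect.~3 contains
two elementary lemmas about $\pi$. The obstruction is computed in Sect.~4, and
Theorem~\ref{main} is proved in Sect.~5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Star products and Fedosov connections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Conventions}
We write $X_f=\{f,\cdot\}$ and choose signs so that
$\omega(X_f,X_g)=\{f,g\}$. A \emph{star product} is an associative
$\R[[\h]]$-bilinear product
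\[
f\star g=fg+\sum_{l\ge1}\h^lC_l(f,g)
\]
on $\CM[[\h]]$ with unit $1$, where the $C_l$ are bidifferential operators and
$C_1(f,g)-C_1(g,f)=\{f,g\}$. The products \emph{equivalent} to $\star$ are those
of the form $P^{-1}(Pf\star Pg)$, where $P=\mathrm{id}+O(\h)$ is a series of
differential operators with $P1=1$.

\subsection{The Weyl curvature}
The Weyl bundle $W=\prod_{k\ge0}S^k(T^*M)[[\h]]$ carries the fiberwise
Moyal--Weyl product $\circ$. Put $\deg S^k(T^*M)=k$ and $\deg\h=2$, and write
$O_k$ for any series all of whose terms have degree at least $k$. The Lie
bracket
\[
\br uv=\h^{-1}(u\circ v-v\circ u)
\]
is homogeneous of degree $-2$, and the \emph{scalars} $\CM[[\h]]$ are central.
For $f\in\CM$, let $y_f$ be $df$ regarded as a section of
$S^1(T^*M)\subset W$. Then $\br{y_f}{y_g}=\{f,g\}$.

Let $\nabla$ be a torsion free symplectic connection, and let $R$ be its
curvature, regarded as a two-form with values in $S^2(T^*M)$. A \emph{Fedosov
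connection} is a connection $D=\nabla+\br\gamma\cdot$ on $W$, where $\gamma$ is
a $W$-valued one-form with $\gamma(X_f)=-y_f+O_3$, whose \emph{Weyl curvature}
\[
\Omega=R+\nabla\gamma+\h^{-1}\gamma\circ\gamma
\]
is scalar. (The linear part of $\gamma$ gives the term usually written
$-\delta$.) The form $\Omega=\omega+\h\Omega_1+\h^2\Omega_2+\cdots$ is then
closed.

Any symplectic frame over an open set, whether or not it comes from
coordinates, trivializes $W$ there as a bundle of algebras. In this
trivialization $\nabla=d+\br\Gamma\cdot$ and
$R=d\Gamma+\h^{-1}\Gamma\circ\Gamma$, where $\Gamma$ has values in $S^2(T^*M)$.
With $A=\Gamma+\gamma$ we get
\begin{equation}\label{local}
\begin{gathered}
D=d+\br A\cdot,\qquad A(X_f)=-y_f+O_2,\\
\Omega(X,Y)=dA(X,Y)+\br{A(X)}{A(Y)}.
\end{gathered}
\end{equation}

\subsection{The characteristic class}
The following results are proved in \cite{F,F2,NT}; see also
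\cite[Sects.~2 and 3]{X}.

\begin{theorem}\label{fed}
{\rm(i)} Let $D$ be a Fedosov connection. Each $f\in\CM[[\h]]$ is the scalar
part of a unique $D$-flat section $\sigma(f)$ of $W$, and
$\sigma(f)=f+y_f+O_2$ for $f\in\CM$. The rule
$\sigma(f\star_Dg)=\sigma(f)\circ\sigma(g)$ defines a star product $\star_D$
with $C_1=\frac12\{\cdot,\cdot\}$.

{\rm(ii)} Every star product is equivalent to some $\star_D$. Assigning to it
the class $[\Omega]$ of the Weyl curvature of $D$, called its characteristic
class, gives a well defined bijection from equivalence classes of star
products onto $[\omega]+\h H^2(M)[[\h]]$.
\end{theorem}

Given any star product $\star$, choose $D$ and $P$ with
$P(f\star g)=Pf\star_DPg$ and put $\hat f=\sigma(Pf)$. This map is
$\R[[\h]]$-linear, and for $f,g\in\CM$
\begin{equation}\label{hat}
D\hat f=0,\qquad \widehat{f\star g}=\hat f\circ\hat g,\qquad
\hat f=f+y_f+O_2 .
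\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lagrangian fiber bundles and vertical forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since the fibers are Lagrangian, the fields $X_f$ with $f\in\A$ are tangent to
them and commute. By \emph{base coordinates over} an open set $U\subset B$ we
mean the pull-backs $x_1,\dots,x_n\in\A$ of functions on $B$ that restrict to
coordinates on $U$. Such sets $U$ cover $B$. The fields $X_a=X_{x_a}$ form a
frame of $\ker d\pi$ on all of $\pi^{-1}(U)$.

\subsection{Exactness along the fibers}
A \emph{vertical form} is a section of $\wedge(\ker d\pi)^*$. Let $d^v$ be the
de Rham differential along the fibers; we call a vertical form \emph{exact} if
it is in the image of $d^v$. The restriction $\alpha\mapsto\alpha^v$ from forms
on $M$ to vertical forms is surjective, and $(d\alpha)^v=d^v\alpha^v$.

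\begin{lemma}\label{vert}
{\rm(i)} A vertical form that is exact on each $\pi^{-1}(U_i)$, for an open
cover $\{U_i\}$ of $B$, is exact.

{\rm(ii)} A closed two-form $\alpha$ on $M$ is cohomologous to a form vanishing
on all fibers if and only if $\alpha^v$ is exact.
\end{lemma}

\begin{proof}
(i) The operator $d^v$ is $\A$-linear, so primitives can be glued by a
partition of unity on $B$. (ii) The form $\alpha-d\theta$ vanishes on the fibers
if and only if $\alpha^v=d^v\theta^v$, and every vertical one-form equals
$\theta^v$ for some $\theta$.
\end{proof}

\subsection{Hochschild two-cocycles}
The next lemma is a known form of the Hochschild--Kostant--Rosenberg theorem in
degree two, see \cite[Sect.~2]{D} and \cite[Proposition~1]{ST}. We include a
proof.

\begin{lemma}\label{hkr}
Let $C$ be a bidifferential operator on $M$ with $C(\cdot,1)=0$ and
\begin{equation}\label{coc}
C(fg,h)+C(f,g)h=C(f,gh)+fC(g,h),\qquad f,g,h\in\A .
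\end{equation}
Then there are a vertical two-form $\beta$ and a differential operator $Q$ on
$M$ with $Q1=0$ such that
\begin{equation}\label{dec}
C(f,g)=\tfrac12\beta(X_f,X_g)+Q(fg)-fQg-gQf,\qquad f,g\in\A .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{dec} is $\CM$-linear in $(C,\beta,Q)$. By a partition of unity
we may therefore work in a chart of $M$ whose first $n$ coordinates are base
coordinates $x$. On $\A\times\A$ the operator $C$ involves only
$x$-derivatives, so it is determined by its symbol
$c(\xi,\eta)=e^{-(\xi+\eta)\cdot x}C(e^{\xi\cdot x},e^{\eta\cdot x})$. This is a
polynomial in $\xi,\eta\in\R^n$ with smooth coefficients, $c(\xi,0)=0$, and
\eqref{coc} gives
\[
c(\xi+\eta,\zeta)+c(\xi,\eta)=c(\xi,\eta+\zeta)+c(\eta,\zeta).
\]
Put $c_b(\xi)=(\p c/\p\eta_b)(\xi,0)$. Differentiating at $\zeta=0$, we find
\begin{equation}\label{grad}
\frac{\p c}{\p\eta_b}(\xi,\eta)=c_b(\xi+\eta)-c_b(\eta).
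\end{equation}
The symmetry of second derivatives in $\eta$ shows that the polynomials
$\beta_{ab}=\p c_b/\p\xi_a-\p c_a/\p\xi_b$ are translation invariant, that is,
independent of $\xi$. Hence
$c_b=\p p/\p\xi_b+\frac12\sum_a\beta_{ab}\xi_a$ for a polynomial $p(\xi)$ with
$p(0)=0$ and $\deg p\le\deg c$. Integrating \eqref{grad} from $\eta=0$ yields
\[
c(\xi,\eta)=\tfrac12\sum_{a,b}\beta_{ab}\xi_a\eta_b
+p(\xi+\eta)-p(\xi)-p(\eta).
\]
This is \eqref{dec} with $\beta(X_a,X_b)=\beta_{ab}$ and $Q=p(\p/\p x)$,
the coefficients being written on the left.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The characteristic class along the fibers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the computation on which the proof rests.

\begin{proposition}\label{key}
Let $\star$ be a star product with characteristic class
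$[\omega+\h\Omega_1+\h^2\Omega_2+\cdots]$. Suppose that for some $m\ge1$ and some
vertical two-form $\beta$
\begin{equation}\label{comm}
f\star g-g\star f=\h^{m+1}\beta(X_f,X_g)+O(\h^{m+2}),\qquad f,g\in\A .
\end{equation}
Then $\Omega_m^v+\beta$ is exact.
\end{proposition}

The idea is to make the flat sections attached to base coordinates linear by a
gauge transformation. In that gauge the connection is abelian along the fibers,
to the relevant order, and so its curvature is exact. The elements $E_a$ below
are familiar from the Cartan formula for Fedosov connections (see the appendix
of \cite{N}). Step (2) is the usual proof of the formal Darboux theorem; an
analogous normalization, made on the manifold instead of in the Weyl bundle,
occurs in \cite{GS}.

\begin{proof}
The claim does not depend on the representative of the class, so we take
$\Omega$ to be the Weyl curvature of the connection $D$ in \eqref{hat}. By
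Lemma~\ref{vert}(i) it suffices to work on $V=\pi^{-1}(U)$, with base
coordinates $x_1,\dots,x_n$ over $U$.

(1) \emph{Commutation relations.} The sections $y_a=y_{x_a}$ span a Lagrangian
subbundle of $T^*V$. Choose a Lagrangian complement, for instance its image
under a compatible almost complex structure, and let $z_1,\dots,z_n$ be the
frame of the complement with $\br{y_a}{z_b}=\delta_{ab}$. This symplectic frame
identifies the sections of $W$ over the whole of $V$ with
\[
\W=C^\infty(V)[[y,z,\h]],\qquad\text{where}\quad\br{y_a}\cdot=\p/\p z_a .
\]
Acting on coefficients, the fields $X_a$ are commuting derivations of $\W$. Form
the semidirect product Lie algebra
\[
\g=\R X_1\oplus\dots\oplus\R X_n\oplus\W,\qquad
\br{X_a}{X_b}=0,\quad\br{X_a}w=X_aw\quad(w\in\W).
\]
We set $\deg X_a=2$, so that the bracket still has degree $-2$.

Put $D_a=X_a+A(X_a)\in\g$ and $q_a=\hat x_a-x_a\in\W$. Since $X_ax_b=0$,
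formulas \eqref{local}, \eqref{hat} and \eqref{comm} give
\begin{gather*}
\br{D_a}{D_b}=\Omega(X_a,X_b),\qquad\br{D_a}{q_b}=0,\\
\br{q_a}{q_b}=\h^m\beta(X_a,X_b)+O_{2m+1}.
\end{gather*}
In the sum $E_a=D_a+q_a$ the linear terms $-y_a$ and $y_a$ cancel. Thus
\begin{align}
&q_a=y_a+O_2\in\W,\qquad E_a=X_a+e_a\ \text{ with }e_a\in\W,\ e_a=O_2,
\label{r1}\\
&\br{E_a}{q_b}=\br{q_a}{q_b}=O_{2m},\label{r2}\\
&\br{E_a}{E_b}=\Omega(X_a,X_b)+\h^m\beta(X_a,X_b)+O_{2m+1}.\label{r3}
\end{align}
From now on we use only \eqref{r1}--\eqref{r3}.

(2) \emph{We may assume that $q_a=y_a+O_{2m+1}$.} If $s\in\W$ and $s=O_3$, then
$\ad s=\br s\cdot$ raises degrees, maps $\g$ into $\W$, and kills scalars. So
$\exp(\ad s)$ is an automorphism of $\g$, and applying it to all $q_a$ and $E_a$
preserves \eqref{r1}--\eqref{r3}.

Suppose that $q_a=y_a+u_a+O_{j+1}$ for all $a$, with $u_a$ homogeneous of degree
$j$ and $2\le j\le2m$. By \eqref{r2}, the part of $\br{q_a}{q_b}$ of degree $j-1$
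vanishes:
\[
\p u_b/\p z_a-\p u_a/\p z_b=0 .
\]
Therefore $s=\sum_az_a\int_0^1u_a(y,tz,\h)\,dt$, which has degree $j+1\ge3$,
satisfies $\br s{y_a}=-\p s/\p z_a=-u_a$. Hence
$\exp(\ad s)q_a=y_a+O_{j+1}$. We do this successively for $j=2,\dots,2m$.

(3) \emph{The curvature.} Since $X_ay_b=0$ and $E_a=O_2$, step (2) and
\eqref{r2} give
\[
\p e_a/\p z_b=\br{y_b}{E_a}=\br{q_b}{E_a}+O_{2m+1}=O_{2m}.
\]
Thus $e_a=e_a|_{z=0}+O_{2m+1}$. Series independent of $z$ commute with each
other and $e_a=O_2$, so $\br{e_a}{e_b}=O_{2m+1}$. Now \eqref{r3} reads
\[
X_ae_b-X_be_a=\Omega(X_a,X_b)+\h^m\beta(X_a,X_b)+O_{2m+1}.
\]
Define a vertical one-form $\theta$ on $V$ by letting $\theta(X_a)$ be the
coefficient in $e_a$ of the monomial $\h^my^0z^0$. This monomial has degree
$2m$, and comparing its coefficients gives $d^v\theta=\Omega_m^v+\beta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
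\section{Existence and classification of star products keeping the base
undeformed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem~\ref{main} in the following form.

\begin{theorem}\label{equiv}
For an equivalence class of star products with characteristic class
$[\Omega]$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] it contains a product that keeps $\A$ undeformed;
\item[\rm(b)] it contains a product for which the elements of $\A$ commute;
\item[\rm(c)] $[\Omega]$ has a representative vanishing on all fibers of $\pi$.
\end{itemize}
\end{theorem}

Part (i) of Theorem~\ref{main} is (a)$\Leftrightarrow$(c) combined with the
bijection of Theorem~\ref{fed}(ii). Part (ii) is (b)$\Rightarrow$(a).

\begin{proof}
By Lemma~\ref{vert}(ii), condition (c) says that $\Omega_m^v$ is exact for every
$m\ge1$. The implication (a)$\Rightarrow$(b) is trivial, and
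(b)$\Rightarrow$(c) is Proposition~\ref{key} with $\beta=0$, applied for each
$m$.

Assume (c). Suppose that, for some $m\ge1$, a product $\star$ in the given class
satisfies
\begin{equation}\label{ind}
C_1=\tfrac12\{\cdot,\cdot\},\qquad
f\star g=fg+O(\h^{m+1})\quad\text{for }f,g\in\A .
\end{equation}
For $m=1$ this is true of any Fedosov product $\star_D$ in the class. We show
how to pass from $m$ to $m+1$.

Associativity in order $\h^{m+1}$ gives \eqref{coc} for $C=C_{m+1}$. Take
$\beta$ and $Q$ from Lemma~\ref{hkr}. Antisymmetrizing \eqref{dec} gives
\eqref{comm}, so Proposition~\ref{key} and (c) show that $\beta=d^v\theta^v$ for
a one-form $\theta$ on $M$. Define a vector field $Y$ on $M$ by
$Yf=-\theta(X_f)$. For $f,g\in\A$ the fields $X_f$ and $X_g$ commute, so
\begin{equation}\label{Y}
\{Yf,g\}+\{f,Yg\}=X_g\theta(X_f)-X_f\theta(X_g)=-\beta(X_f,X_g).
\end{equation}
Put
\[
P=\exp(\h^mY)+\h^{m+1}Q .
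\]
For $f,g\in\A$ we have, modulo $\h^{m+2}$,
\begin{align*}
Pf\star Pg-Pf\cdot Pg&\equiv
\h^{m+1}\bigl(C_{m+1}(f,g)+\tfrac12\{Yf,g\}+\tfrac12\{f,Yg\}\bigr),\\
Pf\cdot Pg-P(fg)&\equiv\h^{m+1}\bigl(fQg+gQf-Q(fg)\bigr).
\end{align*}
The first line follows from \eqref{ind}. The second holds because
$\exp(\h^mY)$ is an automorphism of the pointwise product. By \eqref{dec} and
\eqref{Y} the right-hand sides add up to zero. Hence the equivalent product
$P^{-1}(Pf\star Pg)$ equals $fg+O(\h^{m+2})$ on $\A$. It has the same $C_1$ as
$\star$, since the coefficient of $\h$ in $P$ is a derivation ($Y$ or $0$). So
it satisfies \eqref{ind} with $m+1$ in place of $m$.

Start from $\star_D$ and denote by $P^{(m)}$ the operator used at step $m$.
Since $P^{(m)}=\mathrm{id}+O(\h^m)$, the compositions
$P^{(1)}P^{(2)}\cdots P^{(m)}$ converge $\h$-adically to a series of differential
operators $T=\mathrm{id}+O(\h)$ with $T1=1$. The product
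$T^{-1}(Tf\star_DTg)$ keeps $\A$ undeformed, which proves (a).
\end{proof}

\begin{remark}
For a fiber bundle, (c) holds as soon as $[\Omega]$ restricts to zero in
$H^2(F)[[\h]]$ for each fiber $F$. Indeed, the preimage of a small ball in $B$
deformation retracts onto a fiber, so each $\Omega_m$ is exact there, and
Lemma~\ref{vert} applies.
\end{remark}

\end{document}
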